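\documentclass[11pt,letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=0.9in]{geometry}

\newtheorem*{thm*}{Theorem}
\newtheorem*{conj*}{Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathrm G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\OO}{\mathcal O}
\newcommand{\Epar}{\mathcal E_{\mathrm{par}}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Sel}{\mathrm{Sel}}
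\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ad}{\operatorname{ad}^0}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Nrd}{\mathrm{Nrd}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\xf}{x^{\flat}}

\title{Critical points of eigenvarieties and a conjecture of Urban}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Urban conjectured that, at a point lying on a single irreducible component of an eigenvariety, the codimension of the component determines the Betti numbers of overconvergent cohomology, up to a shift and a multiplicity. We give counterexamples for every prime $p$, using compact Shimura curves. We also disprove the conjecture of Barrera Salazar and Williams that the parallel weight Bianchi eigenvariety is smooth at decent classical base change points.
\end{abstract}

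\tableofcontents

\section{Introduction}

Fix a prime $p$, and let $\Gamma$ be a torsion-free subgroup of finite index in the units of a number field $F$. If $\Gamma$ has rank $d$, its Betti numbers are $\binom di$. Leopoldt's conjecture says that the same integer $d$ is the codimension, among all $p$-adic characters of $(\OO_F\otimes\Zp)^\times$, of those which are trivial on $\Gamma$. In other words, the size of a $p$-adic family can be read off from the cohomology of one of its members. Hida \cite{Hi} proposed a non-abelian analog for ordinary Hecke algebras, and Urban \cite{Ur} formulated a conjecture of this kind for arbitrary points of eigenvarieties.

Let $\G$ be a connected reductive $\Q$-group, split at $p$, and let $Y$ be an arithmetic manifold for $\G$ with Iwahori level at $p$. The eigenvariety $w:\cX\to\cW$ is a rigid space over weight space. Its points $x$ of weight $\kappa$ are the finite slope systems of Hecke eigenvalues in the overconvergent cohomology $H^*(Y,\cD_\kappa)$. We write $H^*(Y,\cD_\kappa)_x$ for the generalized eigenspace. Urban's conjecture contains the following assertion.

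\begin{conj*}[Urban, Conjecture 5.7.3 of \cite{Ur}]
Let $x$ be a point of weight $\kappa$ which lies on exactly one irreducible component of the eigenvariety, and let $d$ be the codimension of the image of this component in $\cW$. Then there are integers $a\ge0$ and $m\ge1$ such that
\[ \dim H^i(Y,\cD_\kappa)_x=m\binom{d}{i-a}\qquad\text{for all } i. \]
In particular, $x$ occurs in exactly $d+1$ degrees.
\end{conj*}

Let $l(x)$ be the difference between the highest and the lowest degree in which $x$ occurs. Newton proved that every component through $x$ has dimension at least $\dim\cW-l(x)$ \cite[Theorem 1.1.6]{Ha}. Hansen proved the predicted dimension at strongly interior, non-critical, regular classical points when the defect $l_0$ of $\G$ is at most $1$ \cite[Theorem 1.1.5]{Ha}. At non-critical tempered cuspidal points of multiplicity one, the dimension conjecture implies that the cohomology is computed by a Koszul complex, which accounts for the binomial coefficients \cite{HT,KR,BGW}. Brasca and Rosso \cite{BR} tested the conjecture at non-cuspidal points of Siegel eigenvarieties and found agreement.

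\subsection*{Main results}

We show that the conjecture is false. Suppose that $Y$ is a compact Shimura curve. The trivial automorphic representation gives a point $x$ of trivial weight, with $T_q=1+q$ and $U_p=p$.

\begin{thm*}[Failure of Urban's conjecture, Theorem \ref{main}]
Let $p$ and $\ell_1$ be distinct primes. There are infinitely many primes $\ell_2$, and for each of them infinitely many primes $\ell_3$, with the following property. Let $B$ be the quaternion algebra over $\Q$ of discriminant $\ell_1\ell_2$, and let $\G=B^\times/\mathbb G_m$. Let $K^p=\prod K_q$ be any tame level which is hyperspecial outside $\{\ell_1,\ell_2,\ell_3\}$ and such that $K_{\ell_3}$ is contained in an Iwahori subgroup. Let $n\ge2$ be the number of orbits of $K_{\ell_3}$ on $\mathbb P^1(\Q_{\ell_3})$.

Then the reduced eigenvariety is \'etale over $\cW$ at $x$, and
\[ \dim H^0(Y,\cD_0)_x=0,\qquad \dim H^1(Y,\cD_0)_x=2n-1,\qquad \dim H^2(Y,\cD_0)_x=1. \]
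\end{thm*}

Thus $x$ lies on one component and $d=0$, but $x$ occurs in two degrees. Moreover, the Betti numbers are not a multiple of the binomial coefficients for any value of $d$. The level may be taken to be neat. Since the component has full dimension, the example also lies on the equidimensional eigenvariety of \cite{Ur}.

Our second result concerns critical points whose Galois representation is irreducible. Let $F$ be an imaginary quadratic field, and let $\Epar$ be the parallel weight eigenvariety for $\mathrm{GL}_2/F$ of Barrera Salazar and Williams. They prove that the base change locus in $\Epar$ is smooth at decent classical points. They conjecture that every such point is \emph{$\Sigma$-smooth}, or equivalently that $\Epar$ itself is smooth there, and they prove this at non-critical points \cite[\S1.2, \S5.3]{BW}. At critical points it is a hypothesis in their construction of $p$-adic $L$-functions. Forms with complex multiplication are expected to be the only source of critical cusp forms over $\Q$, and we show that the conjecture fails for them.

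\begin{thm*}[Failure of $\Sigma$-smoothness, Theorem \ref{bianchi}]
Suppose that $p$ is unramified in $F$. Let $f$ be a newform of weight $k+2\ge2$ and level prime to $p$, with complex multiplication by a field $M\neq F$ in which $p$ splits. Then $\Epar$ has at least two branches at the base change of the $p$-stabilization of $f$ of slope $k+1$.
\end{thm*}

We add some comments on the methods and on the scope of these results.

\begin{itemize}
\item Both theorems are about critical points. They leave open the non-abelian Leopoldt conjecture at non-critical regular points \cite[Conjecture 1.1.4]{Ha}, which is a special case of Urban's conjecture.

\item It is known that characters contribute to overconvergent cohomology in top degree; see \cite{PS,Be} for modular symbols and \cite[Theorem 1.8]{Ha0} for imaginary quadratic fields. For a Shimura curve, an isolated point of this kind satisfies Urban's conjecture, and a point on several components is not covered by it. Our task is to arrange that exactly one curve passes through $x$.

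\item We do this by counting. The operator $\theta$ compares $x$ with an ordinary point $\xf$ of non-dominant weight. We determine the Hida algebra at $\xf$, and the multiplicity that this gives at $x$ leaves room for only one branch.

\item At $\xf$ we control the differential of the weight map by Selmer groups and global duality, as is done at tempered points in \cite{HT} and \cite[\S7]{KR}. Here the Galois representation is reducible, so we use Wiles's pseudo-representations \cite{Wi}. Tangent spaces at Eisenstein points of the eigencurve were studied by Bella\"iche and Chenevier \cite{BC}, and by Majumdar \cite{Ma} for the critical Eisenstein series of weight two, which has the same eigenvalues as $x$. Lowering the rank of a self-dual Selmer group by auxiliary primes is a standard technique; see for instance \cite{BD,MR}.
\end{itemize}

\subsection{Notation}\label{notation}

For a finite set of primes $S$ containing $p$, we let $\Gal_S$ be the Galois group of the maximal extension of $\Q$ unramified outside $S$ and $\infty$. We write $\Frob_q\in\Gal_{\Q_q}$ for a lift of the arithmetic Frobenius, $I_q$ for the inertia group, $\chi$ for the $p$-adic cyclotomic character, and $\log$ for the $p$-adic logarithm. Galois cohomology is continuous.

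Until \S\ref{secbianchi}, $B$ is an indefinite quaternion algebra over $\Q$ of discriminant $D>1$ prime to $p$, and $\G=B^\times/\mathbb G_m$. We fix a tame level $K^p=\prod_{q\ne p}K_q$. We let $\Sigma$ be the finite set of primes $q\neq p$ at which $K_q$ is not hyperspecial, which includes the divisors of $D$, and we put $S=\Sigma\cup\{p\}$. Let $I\subset\G(\Qp)=\PGL_2(\Qp)$ be the standard Iwahori subgroup, let $K_\infty\subset\G(\mathbb R)$ be a maximal compact subgroup, and put
\[ Y=\G(\Q)\backslash \G(\A)/K_\infty^\circ K^pI. \]
This is a compact oriented surface. If the level is not neat we regard it as an orbifold. We let $\mathbb T$ be the $\Qp$-algebra generated by $U_p$ and the $T_q$ for $q\notin S$.

The weight space $\cW$ is the curve of continuous characters $\kappa$ of $\Zp^\times$. An integer $j$ stands for the character $u\mapsto u^j$, and corresponds to modular forms of weight $2j+2$.

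\subsection{Outline of the paper}

In \S\ref{secoc} we recall overconvergent cohomology and compare the eigenspaces at $x$ and $\xf$. In \S\ref{secaut} we describe the classical points near these two points. Section \ref{secgal} is purely Galois-theoretic, and contains the choice of $\ell_2$ and $\ell_3$. We prove the first theorem in \S\ref{secmain} and the second in \S\ref{secbianchi}.

\section{Recollections on overconvergent cohomology}\label{secoc}

Let $\cA_\kappa$ be the space of locally analytic functions on $\Zp$. An integral matrix $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $a\in\Zp^\times$, $c\in p\Zp$ and $\det\gamma\ne0$ acts by
\[ (\gamma f)(z)=\kappa\!\left(\frac{(a+cz)^2}{\det\gamma\cdot|\det\gamma|_p}\right)f\!\left(\frac{b+dz}{a+cz}\right). \]
Let $\cD_\kappa$ be the continuous dual. It defines a local system on $Y$, and $\mathbb T$ acts on its cohomology. There is a similar module $\cD_\Omega$ for an affinoid $\Omega\subset\cW$. For $j\ge0$, the dual $V_j$ of the polynomials of degree at most $2j$ is a quotient of $\cD_j$.

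The following results are due to Ash--Stevens, Urban and Hansen; see \cite[\S\S3--4]{Ha}, in particular Theorems 1.1.2, 1.1.3 and 3.3.1 there, and \cite[Proposition 4.3.10]{Ur}.

\begin{prop}\label{recall}
Let $j$ be an integer and $h\geq0$. For every sufficiently small affinoid disc $\Omega$ around $j$, the slope $\le h$ parts $M^i=H^i(Y,\cD_\Omega)_{\le h}$ exist. They are finite $\OO(\Omega)$-modules, compatible with shrinking $\Omega$.
\begin{enumerate}
\item For $\kappa\in\Omega$, with maximal ideal $\mathfrak m_\kappa$, there are $\mathbb T$-equivariant exact sequences
\[ 0\lra M^i/\mathfrak m_\kappa M^i\lra H^i(Y,\cD_\kappa)_{\le h}\lra M^{i+1}[\mathfrak m_\kappa]\lra0. \]
\item The image of $\mathbb T\otimes\OO(\Omega)$ in $\mathrm{End}(\bigoplus M^i)$ is the ring of functions on an open affinoid of $\cX$. Its points are the eigensystems of slope $\le h$ with weight in $\Omega$. The $T_q$ are power-bounded on it.
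\item If $j>h$, then $H^*(Y,\cD_j)_{\le h}\to H^*(Y,V_j)_{\le h}$ is an isomorphism.
\item The space $H^i(Y,\cD_j)_{\le h}$ is dual to $H_i(Y,\cA_j)_{\le h}$.
\end{enumerate}
\end{prop}

\begin{lem}\label{extreme}
We have $H^0(Y,\cD_j)=0$ for all $j$, and $H^2(Y,\cD_{-1})_{\le h}=0$ for all $h$.
\end{lem}

\begin{proof}
Each component of $Y$ is a quotient of the upper half plane by a group $\Gamma$, which acts on the coefficients through $I$. By strong approximation the closure of $\Gamma$ in $I$ is open. So an invariant distribution is invariant under $z\mapsto z+p^r$ for some $r$. Its Amice transform is then killed by $(1+X)^{p^r}-1$, and hence is zero.

For the second claim it suffices, by Proposition \ref{recall}(4) and Poincar\'e duality, to show that $\cA_{-1}^\Gamma=0$. An invariant function $f$ is invariant under small translations, so it is locally constant. It also satisfies $f(z)=d\,f(dz)$ for all $d$ near $1$. Therefore $f=0$.
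\end{proof}

\subsection{The trivial representation and its ordinary companion}

We consider the two eigensystems
\[ x:\quad \kappa=0,\ \ T_q=1+q,\ \ U_p=p,\qquad\qquad \xf:\quad\kappa=-1,\ \ T_q=1+q,\ \ U_p=1. \]
Put $m^\flat=\dim H^1(Y,\cD_{-1})_{\xf}$.

\begin{prop}\label{theta}
We have $m^\flat\ge1$, and the spaces $H^i(Y,\cD_0)_x$ have dimensions $0$, $m^\flat-1$, $1$ for $i=0,1,2$. In particular $x$ and $\xf$ are points of $\cX$.
\end{prop}

\begin{proof}
The derivative $\theta:\cA_0\to\cA_{-1}$ is surjective, its kernel is the space of locally constant functions, and the chain rule gives $\theta\gamma=|\det\gamma|_p^{-1}\gamma\theta$. Dually we get an exact sequence
\[ 0\lra\cD_{-1}\lra\cD_0\lra\cD^{\mathrm{sm}}\lra0, \]
where $\cD^{\mathrm{sm}}$ is the dual of the locally constant functions. On cohomology, the first map intertwines $pU_p$ with $U_p$, and it commutes with the $T_q$. The map $\cD^{\mathrm{sm}}\to\Qp$ induces an isomorphism on finite slope cohomology. Indeed, if $f$ is constant modulo $p^r$, then $\gamma f$ is constant for every $\gamma$ occurring in $U_p^r$, so $U_p$ is locally nilpotent on the homology of the locally constant functions modulo the constants. (This is the usual $\theta$-sequence; compare \cite{PS,Be}.) Passing to generalized eigenspaces, we obtain a long exact sequence
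\[ \cdots\lra H^i(Y,\cD_{-1})_{\xf}\lra H^i(Y,\cD_0)_x\lra H^i(Y,\Qp)_x\lra H^{i+1}(Y,\cD_{-1})_{\xf}\lra\cdots. \]

The groups $H^0(Y,\Qp)$ and $H^2(Y,\Qp)$ are sums of distinct characters $\psi\circ\Nrd$ with $\psi^2=1$, on which $T_q=\psi(q)(1+q)$ and $U_p=\psi(p)p$. So their $x$-parts have dimension one. The eigensystems in $H^1(Y,\Qp)$ come from cusp forms of weight two and satisfy $|T_q|\le2\sqrt q$, so $H^1(Y,\Qp)_x=0$. By Lemma \ref{extreme} the long exact sequence reduces to
\[ 0\lra\Qp\lra H^1(Y,\cD_{-1})_{\xf}\lra H^1(Y,\cD_0)_x\lra0,\qquad H^2(Y,\cD_0)_x\cong\Qp.\qedhere \]
\end{proof}

\subsection{Good neighbourhoods}

Let $y$ be $x$ or $\xf$, let $j_0\in\{0,-1\}$ be its weight, and let $h\in\{1,0\}$ be its slope. If $\Omega$ is small enough, the connected component $\cY$ of $y$ in the affinoid of Proposition \ref{recall}(2) has no other point of weight $j_0$. We call $\cY$ a \emph{good neighbourhood} of $y$, and we write $A$ for the reduced quotient of $\OO(\cY)$. By a \emph{classical point} of $\cY$ we mean a $\overline\Q_p$-point whose weight is an integer $j>h$.

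Since $\cY$ is connected and finite over $\Omega$, it is either a point or a curve. If it is a curve, every irreducible component surjects onto $\Omega$, and so passes through $y$. In that case $A$ is torsion-free, hence free, over $\OO(\Omega)$. On each component the classical points are Zariski dense and accumulate at $y$.

\begin{lem}\label{count}
For every integer $j>h$ in $\Omega$,
\[ \dim H^1(Y,\cD_{j_0})_y-\dim H^2(Y,\cD_{j_0})_y=\sum_{y'}\dim H^1(Y,V_j\otimes\overline\Q_p)_{y'}, \]
where $y'$ runs over the classical points of $\cY$ of weight $j$.
\end{lem}

\begin{proof}
Apply the idempotent of $\cY$ to the sequences in Proposition \ref{recall}(1). They show that the Euler characteristic of the $\cY$-part of $H^*(Y,\cD_\kappa)$ does not depend on $\kappa\in\Omega$. Now use Lemma \ref{extreme} in weight $j_0$, and Proposition \ref{recall}(3) in weight $j$. Note that $V_j$ has cohomology only in degree one, because $j\ge1$.
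\end{proof}

\section{Automorphic representations near the trivial representation}\label{secaut}

Let $\cY$ be a good neighbourhood of $y\in\{x,\xf\}$, and suppose that it is a curve. We collect the standard properties of its classical points.

\begin{fact}\label{classical}
A classical point $y'$ of weight $j$ comes from a unique automorphic representation $\pi$ of $\G(\A)$. Its Jacquet--Langlands transfer is generated by a newform $f$ of weight $2j+2$, trivial character and level prime to $p$.
\begin{enumerate}
\item We have $\dim H^1(Y,V_j\otimes\overline\Q_p)_{y'}=2\prod_{\ell\in\Sigma}\dim\pi_\ell^{K_\ell}$.
\item The representation $\rho_{y'}=\rho_f\otimes\chi^{-j}$ of $\Gal_S$ has determinant $\chi$, and $\tr\rho_{y'}(\Frob_q)=T_q(y')$ for $q\notin S$. It is compatible with the local Langlands correspondence at every $\ell\ne p$ \cite{Ca}.
\item If $y'$ has slope zero, then $\tr\rho_{y'}=\delta+\chi\delta^{-1}$ on $\Gal_{\Qp}$, where $\delta\chi^j$ is the unramified character sending $\Frob_p$ to $U_p(y')$ \cite{Wi}.
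\end{enumerate}
\end{fact}

The level is prime to $p$ because a form of level exactly divisible by $p$ has slope $j>h$. Part (1) follows from Matsushima's formula and multiplicity one. The eigenvalue $U_p(y')$ is simple on $\pi_p^I$, since the two eigenvalues have product $p^{2j+1}$.

\begin{lem}\label{trace}
After shrinking $\Omega$, there is a continuous function $\Tr:\Gal_S\to A$ which specializes to $\tr\rho_{y'}$ at each classical point $y'$, and to $1+\chi$ at $y$.
\end{lem}

\begin{proof}
We recall the argument of \cite[Proposition 7.1.1]{Ch}. The ring generated over $\Zp$ by the $T_q$ is bounded in the finite $\OO(\Omega)$-module $A$. Restriction to a strictly smaller disc is a compact operator, so after shrinking $\Omega$ the closure $R$ of this ring is compact. Evaluation at the classical points is injective, and therefore identifies $R$ with a closed subspace of $\prod_{y'}\overline\Q_p$. The continuous map $(\tr\rho_{y'})_{y'}$ sends the Frobenius elements into $R$, and hence all of $\Gal_S$ by Chebotarev's theorem. The same theorem gives the value at $y$.
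\end{proof}

We assume from now on that $\Omega$ has been shrunk in this way.

\begin{lem}\label{local}
Let $\ell\in\Sigma$. The following hold for all but finitely many classical points $y'$ of $\cY$.
\begin{enumerate}
\item If $\ell\mid D$, then $\pi_\ell$ is trivial.
\item If $\ell\nmid D$, then $\pi_\ell$ is the Steinberg representation or an unramified principal series.
\end{enumerate}
When $\pi_\ell$ is trivial or Steinberg, we have $\tr\rho_{y'}=1+\chi$ on $\Gal_{\Q_\ell}$.
\end{lem}

\begin{proof}
Let $\tau\in I_\ell$. The value of $\Tr(\tau)$ at a classical point is $\zeta+\zeta^{-1}$ for a root of unity $\zeta$, and its value at $y$ is $2$. If $\zeta\neq1$, then $|\zeta+\zeta^{-1}-2|_p=|\zeta-1|_p^2\ge p^{-2}$. So $\Tr(\tau)=2$ at all classical points close enough to $y$, and hence on $\cY$. It follows that $\rho_{y'}(I_\ell)$ is unipotent for every classical $y'$.

By local-global compatibility, the component of $f$ at $\ell$ is an unramified principal series, or the twist of the Steinberg representation by an unramified character $\eta$ with $\eta^2=1$. Only the second case can occur if $\ell\mid D$, and then $\pi_\ell=\eta\circ\Nrd$. In the second case $\tr\rho_{y'}=\eta(1+\chi)$ on $\Gal_{\Q_\ell}$. The function $\Tr(\Frob_\ell)+1+\ell$ does not vanish at $y$, so it has finitely many zeros on $\cY$. Away from them $\eta=1$.
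\end{proof}

\section{A self-dual Selmer group}\label{secgal}

In this section $S$ is any finite set of primes containing $p$. Classes for different $S$ are compared by inflation.

\subsection{A non-split extension}

\begin{lem}\label{minusone}
The restriction map $H^1(\Gal_S,\Qp(-1))\to H^1(\Qp,\Qp(-1))$ is an isomorphism of one-dimensional spaces.
\end{lem}

\begin{proof}
The group $K_2(\Z[1/S])$ is finite, so $H^2(\Gal_S,\Qp(2))=0$ by \cite{Ta}. The global Euler characteristic formula gives $H^1(\Gal_S,\Qp(2))=0$ as well. By the Poitou--Tate sequence, $H^1(\Gal_S,\Qp(-1))$ is isomorphic to $\bigoplus_{q\in S}H^1(\Q_q,\Qp(-1))$. The summand at $p$ has dimension one and the others vanish.
\end{proof}

There is therefore a representation $W$ of $\Gal_{\{p\}}$, given by matrices
\[ \begin{pmatrix}1&c\\0&\chi\end{pmatrix},\qquad c(gh)=c(h)+c(g)\chi(h), \]
which is a non-split extension of $\Qp(1)$ by $\Qp$, and remains non-split on $\Gal_{\Qp}$. We fix a complex conjugation $\sigma$. Adding a multiple of $\chi-1$ to $c$, we arrange that $c(\sigma)=0$.

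A cocycle with values in $W$ is a pair $\xi=(\alpha,\beta)$ satisfying
\begin{equation}\label{cocycle}
\alpha(gh)=\alpha(g)+\alpha(h)+c(g)\beta(h),\qquad \beta(gh)=\beta(g)+\chi(g)\beta(h).
\end{equation}
We have $H^1(\Gal_S,\Qp)=\Qp\log\chi$, and $H^2(\Gal_S,\Qp)=0$ by the Euler characteristic formula. So Kummer theory gives an exact sequence
\begin{equation}\label{globalseq}
0\lra\Qp\log\chi\lra H^1(\Gal_S,W)\stackrel{\beta}{\lra}\Z[1/S]^\times\otimes\Qp\lra0.
\end{equation}
We attach to $\xi$ the function
\[ t_\xi=(1-\chi)\alpha+c\beta. \]
It vanishes for the coboundary $(c,\chi-1)$, so it depends only on the class of $\xi$. Expanding with \eqref{cocycle} shows that $t_\xi(gh)=t_\xi(hg)$. For a constant $e$, the change of basis which replaces $(c,\alpha)$ by $(c-e(\chi-1),\alpha-e\beta)$ does not change $t_\xi$.

\begin{lem}\label{inj}
Let $H$ be $\Gal_S$ or $\Gal_{\Qp}$, and let $\xi\in H^1(H,W)$. If $t_\xi=0$, then $\xi=0$.
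\end{lem}

\begin{proof}
Choose $\tau\in H$ with $\chi(\tau)\ne1$. Changing the basis and adding a coboundary, we may assume in this proof that $c(\tau)=\beta(\tau)=0$. Then $t_\xi(\tau)=0$ gives $\alpha(\tau)=0$, and \eqref{cocycle} gives
\[ t_\xi(\tau g)=\chi(\tau)t_\xi(g)+(1-\chi(\tau))\alpha(g). \]
Hence $\alpha=0$, and so $c(g)\beta(h)=0$ for all $g,h\in H$. As $W$ is non-split on $H$, we have $c\neq0$, and therefore $\beta=0$.
\end{proof}

\subsection{Local conditions}

The determinant is an alternating pairing $W\times W\to\Qp(1)$. It induces symmetric pairings $\langle\ ,\ \rangle_q$ on $H^1(\Q_q,W)$. By the reciprocity law,
\begin{equation}\label{recip}
\sum_{q\in S}\langle\xi,\xi'\rangle_q=0\qquad\text{for }\xi,\xi'\in H^1(\Gal_S,W).
\end{equation}

Let $\ell\ne p$. Since $H^1(\Q_\ell,\Qp(-1))=0$, we have $c=e(\chi-1)$ on $\Gal_{\Q_\ell}$ for a unique constant $e$. Thus $W$ splits there as $\Qp\oplus\Qp(1)$. The components of $\xi$ are the homomorphism $\alpha-e\beta$, which is unramified, and the Kummer class $\beta$. We put
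\[ u_\ell(\xi)=(\alpha-e\beta)(\Frob_\ell),\qquad v_\ell(\xi)=\mathrm{ord}_\ell(\beta). \]
Then, with a sign depending only on conventions,
\begin{equation}\label{atl}
t_\xi(\Frob_\ell)=(1-\ell)\,u_\ell(\xi),\qquad \langle\xi,\xi'\rangle_\ell=\pm\big(u_\ell(\xi)v_\ell(\xi')+u_\ell(\xi')v_\ell(\xi)\big).
\end{equation}
Note that $u_\ell(\log\chi)=\log\ell\ne0$.

We call $\xi$ \emph{ordinary} if $\beta(\xi)$ has trivial image in $H^1(\Qp,\Qp(1))$. The restriction of $\xi$ to $\Gal_{\Qp}$ is then the class of $(\lambda_\xi,0)$ for a unique homomorphism $\lambda_\xi:\Gal_{\Qp}\to\Qp$. We also view $\lambda_\xi$ as a homomorphism on $\Qp^\times$, by class field theory. For any $\xi'$ we have
\begin{equation}\label{atp}
\langle\xi,\xi'\rangle_p=\pm\lambda_\xi(\beta(\xi')).
\end{equation}
In particular, two ordinary classes are orthogonal at $p$.

\begin{defn}
For a finite set of primes $\Sigma'$ not containing $p$, let $\Sel_{\Sigma'}$ be the space of ordinary classes $\xi\in H^1(\Gal_{\Sigma'\cup\{p\}},W)$ such that $u_\ell(\xi)=0$ for all $\ell\in\Sigma'$.
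\end{defn}

\subsection{Choice of the auxiliary primes}

\begin{lem}\label{cheb}
If $\xi\in H^1(\Gal_S,W)$ is non-zero, then $u_\ell(\xi)\neq0$ for infinitely many primes $\ell$.
\end{lem}

\begin{proof}
By Lemma \ref{inj}, the set where $t_\xi\ne0$ is non-empty. It is open and stable under conjugation. Apply Chebotarev's theorem and \eqref{atl}.
\end{proof}

\begin{prop}\label{primes}
Let $\ell_1\ne p$ be a prime. There are infinitely many primes $\ell_2$, and for each of them infinitely many primes $\ell_3$, such that:
\begin{enumerate}
\item $\Sel_{\{\ell_1,\ell_2\}}$ is spanned by a class $s$ for which $\lambda_s$ is ramified;
\item $\Sel_{\{\ell_1,\ell_2,\ell_3\}}=0$.
\end{enumerate}
\end{prop}

\begin{proof}
For every $S$ containing $p$ and $\ell_1$, the sequence \eqref{globalseq} shows that $\beta$ maps the kernel of $u_{\ell_1}$ isomorphically onto $\Z[1/S]^\times\otimes\Qp$. All classes in this proof lie in that kernel. So they are determined by $\beta$, and any two are orthogonal at $\ell_1$.

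Let $r$ be the class with $\beta(r)=\ell_1\otimes1$. By Lemma \ref{cheb}, choose $\ell_2\notin\{p,\ell_1\}$ with $u_{\ell_2}(r)\ne0$. The kernel of
\[ \Z[1/p\ell_1\ell_2]^\times\otimes\Qp\lra H^1(\Qp,\Qp(1)) \]
is the line spanned by $b=\ell_1\otimes\log\ell_2-\ell_2\otimes\log\ell_1$. Let $s$ be the class with $\beta(s)=b$. It is ordinary, and $v_{\ell_2}(s)\ne0$. For the pair $(s,s)$, the only term of \eqref{recip} that can be non-zero is $\pm2u_{\ell_2}(s)v_{\ell_2}(s)$. Hence $u_{\ell_2}(s)=0$, and $s$ spans $\Sel_{\{\ell_1,\ell_2\}}$. For the pair $(s,r)$, formulas \eqref{recip}--\eqref{atp} give
\[ \lambda_s(\ell_1)=\pm u_{\ell_2}(r)\,v_{\ell_2}(s)\ne0. \]
Since $\ell_1$ is a $p$-adic unit, $\lambda_s$ is ramified. This proves (1).

By Lemma \ref{cheb}, choose $\ell_3\notin\{p,\ell_1,\ell_2\}$ with $u_{\ell_3}(s)\ne0$. Let $\xi\in\Sel_{\{\ell_1,\ell_2,\ell_3\}}$. The classes $\xi$ and $s$ are orthogonal at $p$, $\ell_1$ and $\ell_2$, so \eqref{recip} gives $u_{\ell_3}(s)v_{\ell_3}(\xi)=0$. Thus $\beta(\xi)$ does not involve $\ell_3$. Since $\xi$ is ordinary, $\beta(\xi)$ is a multiple of $b$, and $\xi$ is a multiple of $s$. Finally $u_{\ell_3}(\xi)=0$ forces $\xi=0$.
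\end{proof}

\section{The eigenvariety at the trivial representation}\label{secmain}

We return to the notation of \S\ref{notation}.

\subsection{Map from tangent vectors to Selmer classes}

Let $\cY$ be a good neighbourhood of $\xf$. The left side of Lemma \ref{count} is $m^\flat\geq1$, so $\cY$ is a curve and \S\ref{secaut} applies to it.

\begin{lem}\label{tangent}
Let $A'$ be the reduced quotient of $A$ defined by a non-empty union of irreducible components of $\cY$, and let $\Sigma'\subset\Sigma$. Suppose that $\Tr:\Gal_S\to A'$ factors through $\Gal_{\Sigma'\cup\{p\}}$, and equals $1+\chi$ on $\Gal_{\Q_\ell}$ for all $\ell\in\Sigma'$. Then every non-zero tangent vector of $A'$ at $\xf$ gives a non-zero class $\xi\in\Sel_{\Sigma'}$. If the vector is killed by $dw$, then $\lambda_\xi$ is unramified.
\end{lem}

\begin{proof}
Following \cite{Wi}, define functions with values in $A'$ by
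\[ a(g)=\frac{\Tr(g)+\Tr(\sigma g)}2,\qquad d(g)=\frac{\Tr(g)-\Tr(\sigma g)}2,\qquad X(g,h)=a(gh)-a(g)a(h). \]
At a classical point, choose a basis in which $\rho_{y'}(\sigma)=\mathrm{diag}(1,-1)$. Then $a$ and $d$ are the diagonal entries, and $X(g,h)$ is the upper right entry of $\rho_{y'}(g)$ times the lower left entry of $\rho_{y'}(h)$. By Zariski density, the following identities hold in $A'$:
\begin{align*}
X(gg',h)&=a(g)X(g',h)+d(g')X(g,h), & X(\sigma,h)&=0,\\
X(g,hh')&=a(h')X(g,h)+d(h)X(g,h'), & a(g)d(g)-X(g,g)&=\chi(g).
\end{align*}
At $\xf$ we have $a=1$, $d=\chi$ and $X=0$. Apply a tangent vector $A'\to\Qp[\varepsilon]/(\varepsilon^2)$, and write
\[ \Tr=1+\chi+\varepsilon t,\qquad a=1+\varepsilon\alpha,\qquad X=\varepsilon X_1. \]
The identities in the first row say that $\chi^{-1}X_1(\cdot,h)$ is a cocycle with values in $\Qp(-1)$ which vanishes at $\sigma$. By Lemma \ref{minusone}, $X_1(g,h)=c(g)\beta(h)$ for a continuous function $\beta$. The definition of $X$ and the third identity now show that $\xi=(\alpha,\beta)$ satisfies \eqref{cocycle}. The last identity gives $d=\chi+\varepsilon(c\beta-\chi\alpha)$, and therefore $t=t_\xi$.

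For $\ell\in\Sigma'$ the function $t$ vanishes on $\Gal_{\Q_\ell}$, so $u_\ell(\xi)=0$ by \eqref{atl}.

Let $\kappa:\Zp^\times\to\OO(\Omega)^\times$ be the universal weight. For $g$ in the Weil group of $\Qp$, inducing the $e$-th power of Frobenius, put $\delta(g)=U_p^{e}\,\kappa(\chi(g))^{-1}$. By Fact \ref{classical}(3) we have $\Tr=\delta+\chi\delta^{-1}$ on the Weil group. At $\xf$ we have $\delta=\chi$, so along the tangent vector $\delta=\chi(1-\varepsilon\lambda)$ for a homomorphism $\lambda$, which extends continuously to $\Gal_{\Qp}$. Thus $t=(1-\chi)\lambda$ on $\Gal_{\Qp}$. By Lemma \ref{inj}, applied to $\xi-(\lambda,0)$, the class $\xi$ is ordinary and $\lambda_\xi=\lambda$. Hence $\xi\in\Sel_{\Sigma'}$.

The formula for $\delta$ shows that $\lambda$ is unramified exactly when the derivative of $\kappa$ vanishes. If $\xi=0$, then $t=0$ and $\lambda=0$, so the derivatives of $\kappa$, $U_p$ and all $T_q$ vanish. Since $U_p$ and the $T_q$ generate $A'$ over $\OO(\Omega)$, the tangent vector is zero.
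\end{proof}

\subsection{The counterexample}

Let $\ell_1,\ell_2,\ell_3$ be as in Proposition \ref{primes}. We take $D=\ell_1\ell_2$ and $\Sigma=\{\ell_1,\ell_2,\ell_3\}$. The groups $K_{\ell_1}$ and $K_{\ell_2}$ are arbitrary, and $K_{\ell_3}$ is any open subgroup of an Iwahori subgroup. Let $n\ge2$ be its number of orbits on $\mathbb P^1(\Q_{\ell_3})$.

The $K_{\ell_3}$-invariants have dimension $n$ in an unramified principal series, and $n-1$ in the Steinberg representation. So by Fact \ref{classical}(1) and Lemma \ref{local}, all but finitely many classical points near $x$ or $\xf$ satisfy
\begin{equation}\label{mult}
\dim H^1(Y,V_j\otimes\overline\Q_p)_{y'}=\begin{cases}2n&\text{if $\pi_{\ell_3}$ is unramified,}\\ 2n-2&\text{if $\pi_{\ell_3}$ is Steinberg,}\end{cases}
\end{equation}
and fall under one of these two cases.

\begin{prop}\label{ordinary}
We have $m^\flat=2n$.
\end{prop}

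\begin{proof}
Let $\cY$ be a good neighbourhood of $\xf$. By Lemma \ref{local}, $\Tr=1+\chi$ on $\Gal_{\Q_{\ell_1}}$ and on $\Gal_{\Q_{\ell_2}}$. Suppose that some irreducible component has infinitely many classical points which are Steinberg at $\ell_3$. Then the same identity holds on $\Gal_{\Q_{\ell_3}}$ over that component. The component is a curve through $\xf$, so it has a non-zero tangent vector there. Lemma \ref{tangent} with $\Sigma'=\Sigma$ now contradicts Proposition \ref{primes}(2).

Hence all but finitely many classical points of $\cY$ are unramified at $\ell_3$, and $\Tr$ factors through $\Gal_{\{p,\ell_1,\ell_2\}}$. Apply Lemma \ref{tangent} with $A'=A$ and $\Sigma'=\{\ell_1,\ell_2\}$. By Proposition \ref{primes}(1), no non-zero tangent vector at $\xf$ is killed by $dw$. The fibre $A/\mathfrak m_{-1}A$ is therefore a local Artinian ring with residue field $\Qp$ and zero tangent space, so it equals $\Qp$. As $A$ is free over $\OO(\Omega)$, we get $A=\OO(\Omega)$.

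There is thus exactly one classical point of each large weight $j\in\Omega$. Lemmas \ref{extreme} and \ref{count}, together with \eqref{mult}, give $m^\flat=2n$.
\end{proof}

\begin{thm}\label{main}
For the group and level chosen above, the reduced eigenvariety is \'etale over $\cW$ at $x$, and the spaces $H^i(Y,\cD_0)_x$ have dimensions $0$, $2n-1$, $1$ for $i=0,1,2$. In particular, Urban's conjecture fails at $x$.
\end{thm}

\begin{proof}
The dimensions follow from Propositions \ref{theta} and \ref{ordinary}. Let $\cY$ now be a good neighbourhood of $x$. The left side of Lemma \ref{count} equals $2n-2>0$, so $\cY$ is a curve. By \eqref{mult}, for all but finitely many $j$ each term on the right side is at least $2n-2$. For these $j$ there is therefore exactly one $\overline\Q_p$-point of weight $j$.

The ring $A$ is reduced and finite free over $\OO(\Omega)$, so it is \'etale outside finitely many weights. Its rank must then be one, that is, $A=\OO(\Omega)$. Hence $x$ lies on exactly one irreducible component of $\cX$, and the image of that component contains $\Omega$. The conjecture would put $H^*(Y,\cD_0)_x$ in a single degree.
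\end{proof}

\begin{rem}
Over the local ring of $\cW$ at the trivial weight, the $x$-part of $M^1$ is free of rank $2n-2$, and the $x$-part of $M^2$ is a non-zero cyclic torsion module. The corresponding complex is the sum of a free module and a Koszul complex of length one. These contribute $(2n-2,0)$ and $(1,1)$ in degrees $(1,2)$. Each summand follows the binomial rule for its own support. The conjecture fails because the second support is embedded in the first.
\end{rem}

\begin{rem}
One may define $Y$ using $K_\infty$ instead of $K_\infty^\circ$. This replaces cohomology by its plus part for the action of $K_\infty/K_\infty^\circ$. Classical points contribute equally to both signs, while $H^2(Y,\cD_0)_x$ has sign $-1$. By the proof of Lemma \ref{count}, the minus part at $x$ has dimensions $(n,1)$ in degrees $(1,2)$. Take $\ell_1\equiv3\bmod4$, let $\psi$ be the odd quadratic character of conductor $\ell_1$, and take $K_{\ell_1}$ and $K_{\ell_2}$ in the kernel of $\psi\circ\Nrd$. Multiplication by $\psi\circ\Nrd$ exchanges the two signs. So the twist of $x$ by $\psi$ is a counterexample for this convention.
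\end{rem}

\section{Critical base change points of the Bianchi eigenvariety}\label{secbianchi}

We follow the conventions of \cite{BW}. Let $F$ be an imaginary quadratic field in which $p$ is unramified, and let $\mathfrak n$ be an ideal divisible by the primes above $p$. For a small disc $\Omega$ in the line of parallel weights, put $M^i=H^i_c(Y_1(\mathfrak n),\cD_\Omega)_{\le h}$. Let $\mathbb T_{\Omega,h}$ be the $\OO(\Omega)$-subalgebra of $\mathrm{End}(M^1)$ generated by the $T_{\mathfrak q}$ for $\mathfrak q\nmid\mathfrak n$, the $U_{\mathfrak p}$ for $\mathfrak p\mid p$, and the diamond operators. The curve $\Epar$ is glued from the affinoids $\operatorname{Sp}\mathbb T_{\Omega,h}$.

\begin{lem}\label{lift}
For all sufficiently large integers $k'\in\Omega$, every cuspidal Bianchi eigenform of weight $(k',k')$, level $\mathfrak n$ and slope $\le h$ defines a point of $\operatorname{Sp}\mathbb T_{\Omega,h}$.
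\end{lem}

\begin{proof}
For large $k'$ the eigensystem occurs in $H^1_c(Y_1(\mathfrak n),\cD_{k'})_{\le h}$, by the control theorem recalled in \cite[\S2.3]{BW}. The sequence of Proposition \ref{recall}(1) holds for compactly supported cohomology too. The finite module $M^2$ has torsion at only finitely many weights, and away from them this group is $M^1/\mathfrak m_{k'}M^1$.
\end{proof}

Let $f$ be a newform of weight $k+2\ge2$ and level prime to $p$, with complex multiplication by a field $M\ne F$ in which $p$ splits. Its two $p$-stabilizations have slopes $0$ and $k+1$. We denote the second by $f^{\mathrm{crit}}$, and we let $\mathfrak n$ be the level of its base change to $F$.

\subsection{Two forms with the same base change up to twist}

\begin{lem}\label{twin}
There are a newform $g$ of weight $k+2$ and level prime to $p$, with complex multiplication by $M$, and a finite order character $\varphi$ of $\Gal_F$, unramified above $p$, such that
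\[ \rho_g|_{\Gal_F}\cong\rho_f|_{\Gal_F}\otimes\varphi,\qquad\qquad \ad\rho_g\not\cong\ad\rho_f. \]
\end{lem}

\begin{proof}
Let $L=FM$, and embed the Klein four-group $\Gal(L/\Q)$ in $\PGL_2(\mathbb C)$. By a theorem of Tate \cite[\S6]{Se}, this projective representation lifts to an Artin representation $r$ of $\Gal_\Q$. Since $p$ is unramified in $L$, the group $I_p$ acts by scalars. After twisting by a Dirichlet character we may assume that $r$ is unramified at $p$.

Let $\epsilon_F$ and $\epsilon_M$ be the quadratic characters of $F$ and $M$. We have $r|_{\Gal_M}=\eta\oplus\eta^c$ with $\eta/\eta^c=\epsilon_F|_{\Gal_M}$, where $\eta^c$ is the conjugate of $\eta$. Let $\varphi$ be either constituent of $r|_{\Gal_F}$. Then $\eta=\varphi$ on $\Gal_L$, because $r$ is scalar there.

Write $\rho_f=\Ind_M^\Q\psi$, and let $g$ be the newform with $\rho_g=\Ind_M^\Q(\psi\eta)$. Then
\[ \rho_g|_{\Gal_F}=\Ind_L^F\big((\psi\eta)|_{\Gal_L}\big)=\rho_f|_{\Gal_F}\otimes\varphi. \]
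Put $\psi^-=\psi/\psi^c$. We have $\ad\rho_f=\epsilon_M\oplus\Ind\psi^-$ and $\ad\rho_g=\epsilon_M\oplus\Ind(\psi^-\epsilon_F)$. An isomorphism between them would give $\psi^-\epsilon_F=(\psi^-)^{\pm1}$ on $\Gal_M$. This is impossible, since $\epsilon_F$ is non-trivial on $\Gal_M$ and $\psi^-$ has infinite order.
\end{proof}

\subsection{The two branches}

Take a small neighbourhood of $f^{\mathrm{crit}}$ in the eigencurve \cite{CM,Bu}, finite over a disc $\Omega$, of constant slope $k+1$, and with no other point above $k$. Let $\cU_f$ be one of its irreducible components, with the reduced structure. It is a curve which surjects onto $\Omega$, and it carries functions interpolating the traces and determinants of the Galois representations. Its points $f'$ above integers $k'>2k+2$ are $p$-stabilizations of cusp forms of weight $k'+2$ and level prime to $p$. In this section we call these the classical points. We define $\cU_g$ in the same way, over the same disc.

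\begin{lem}\label{family}
No classical point $f'$ of $\cU_f$ has complex multiplication. For all but finitely many of them, $\rho_{f'}|_{I_q}\cong\rho_f|_{I_q}$ for every $q\ne p$. The same holds for $g$.
\end{lem}

\begin{proof}
A form with complex multiplication, of weight $k'+2$ and level prime to $p$, has slopes in $\{0,(k'+1)/2,k'+1\}$. None of these equals $k+1$.

Only finitely many $q$ need to be considered in the second claim. For $\tau\in I_q$, the eigenvalues of $\rho_{f'}(\tau)$ are roots of unity. As in Lemma \ref{local}, the trace of $\tau$ is therefore constant on $\cU_f$. If $\rho_{f'}(I_q)$ is infinite, then the eigenvalues of $\rho_{f'}(\Frob_q)$ have ratio $q^{\pm1}$. This is a Zariski closed condition. It fails at $f$, because $\rho_f$ is induced from an algebraic Hecke character, so the two eigenvalues have the same complex absolute value. Thus for all but finitely many $f'$ both representations of $I_q$ have finite image, and they have the same character.
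\end{proof}

\begin{thm}\label{bianchi}
The curve $\Epar$ has at least two branches at the base change of $f^{\mathrm{crit}}$. In particular, this point is not $\Sigma$-smooth.
\end{thm}

\begin{proof}
Take $h=2k+2$. To a classical point $f'$ of $\cU_f$ we attach its base change to $F$. To a classical point $g'$ of $\cU_g$ we attach the twist of its base change by $\varphi^{-1}$. By Lemmas \ref{twin} and \ref{family} and local-global compatibility, all but finitely many of these are cuspidal eigenforms of level $\mathfrak n$ and slope $h$.

Their eigenvalues are values of analytic functions on $\cU_f$ and $\cU_g$. Indeed, on $\cU_g$ the operator $T_{\mathfrak q}$ is given by the trace of $\Frob_{\mathfrak q}$ times $\varphi(\Frob_{\mathfrak q})^{-1}$. The operator $U_{\mathfrak p}$ is given by $\varphi(\Frob_{\mathfrak p})^{-1}U_p^{[F_{\mathfrak p}:\Qp]}$, and the nebentypus is constant. On $\cU_f$ we omit $\varphi$. By Lemma \ref{lift} and Zariski density, these formulas define finite morphisms over $\Omega$,
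\[ \cU_f\lra\operatorname{Sp}\mathbb T_{\Omega,h}\longleftarrow\cU_g. \]
Their images are irreducible components. The points $f^{\mathrm{crit}}$ and $g^{\mathrm{crit}}$ have the same image: the tame eigenvalues agree by Lemma \ref{twin}, and in both cases $U_{\mathfrak p}$ is the non-unit root of the Hecke polynomial.

Suppose that the two components are equal. Choose classical points $g_i\in\cU_g$ whose weights tend to $k$ $p$-adically. There are points $f_i\in\cU_f$ with the same images. These are classical too, and we have $g_i\to g^{\mathrm{crit}}$ and $f_i\to f^{\mathrm{crit}}$. By Chebotarev's theorem, $\ad\rho_{f_i}$ and $\ad\rho_{g_i}$ have isomorphic restrictions to $\Gal_F$. These restrictions are absolutely irreducible, since the forms do not have complex multiplication \cite{Ri}. Hence $\ad\rho_{g_i}$ is isomorphic to $\ad\rho_{f_i}$ or to $\ad\rho_{f_i}\otimes\epsilon_F$. The latter has determinant $\epsilon_F\neq1$, so $\ad\rho_{g_i}\cong\ad\rho_{f_i}$. Passing to the limit in the traces, we get $\ad\rho_g\cong\ad\rho_f$, which contradicts Lemma \ref{twin}.

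So $\Epar$ is singular at this point. The field $M$ is not contained in $\Q(\mu_{p^\infty})$, so $H^1_f(\Q,\ad\rho_f)=0$ by \cite{NT}, and $f$ is decent. At decent points, $\Sigma$-smoothness is equivalent to the smoothness of $\Epar$ \cite[\S1.2]{BW}.
\end{proof}

\begin{rem}
In \cite[\S5.3]{BW}, $\Sigma$-smoothness is derived from a version of a conjecture of Calegari and Mazur \cite{CaM}, namely that every non-ordinary component of $\Epar$ is a twist of a base change. Both branches above are of that form, so Theorem \ref{bianchi} gives no evidence against that conjecture. It shows that two such branches can meet at a form with a self-twist.
\end{rem}

\end{document}
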